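\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Constructive Finite Addition Theorems:\\ Short Proofs and Faster Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S\'ark\"ozy's finite addition theorems guarantee long arithmetic progressions in the $k$-fold sumset and in the subset sums of a dense set of integers. Chen, Mao and Zhang [STOC '25] made both theorems algorithmic: in near-linear time they compute a progression, together with a witness that writes any of its terms as a sum of input integers. Much of their argument is spent on an iterative process that shrinks the common difference of a progression while keeping it long.

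We give short, self-contained proofs of both of their theorems, with smaller constants and, for sumsets, polylogarithmic query time. Two observations make the iterative shrinking unnecessary.
\begin{itemize}
\item Modulo the largest element, the smallest gap of the set generates a subgroup of small index. Measured in units of this gap, the set contains two consecutive points, and a greedy algorithm covers the subgroup.
\item For subset sums, if the common difference is built from the smallest gaps, then many of the other integers are spaced at least that far apart. Such integers can lengthen the progression without changing its difference.
\end{itemize}
\end{abstract}

\section{Introduction}
For sets $A$ and $B$ in an abelian group, write $A+B=\{a+b: a\in A,\ b\in B\}$, and write $kA$ for the sum of $k$ copies of $A$. For a finite set $A$ of integers, $\mathcal S(A)$ is the set of sums of subsets of $A$. We call $\{s\}+\{0,d,\ldots,\ell d\}$ an arithmetic progression of length $\ell$ and common difference $d$, and we abbreviate $\Z\cap[x,y]$ to $\Z[x,y]$.

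Suppose that $A$ consists of $n$ integers from $\Z[0,m]$. S\'ark\"ozy proved that $kA$ contains a progression of length $m$ once $k$ is a large enough multiple of $m/n$~\cite{Sar89}, and that $\mathcal S(A)$ contains one once $n$ is a large enough multiple of $\sqrt{m\log m}$~\cite{Sar94}. Lev~\cite{Lev97,Lev03} sharpened both results. Theorems of this kind let an algorithm conclude that a Subset Sum instance has a solution, as in the near-linear time algorithm of Bringmann and Wellnitz~\cite{BW21} for dense instances. They do not say how to find the solution, since their proofs rest on the theorems of Mann and Kneser.

Chen, Mao and Zhang~\cite{CMZ25} closed this gap by proving constructive versions of both theorems. To our knowledge, theirs are the only proofs that attain their time bounds. The proof for sumsets takes about twenty lemmas, and the proof for subset sums takes a dozen more. In this paper we prove the first theorem with four short lemmas and the second with two more. We assume no result from additive combinatorics.

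\subsection{Solutions and Witnesses}
We use the terminology of~\cite{CMZ25}. A \emph{solution} for $z\in kA$ is a way of writing $z$ as a sum of $k$ elements of $A$, given as a list of elements with multiplicities. A solution for $z\in\mathcal S(A)$ is a subset of $A$ with sum $z$. A \emph{witness} for $P\subseteq kA$ or $P\subseteq\mathcal S(A)$ is a data structure that receives any $z\in P$ as a query and returns a solution for it. As in~\cite{CMZ25}, witnesses are built deterministically and answer queries by a Las Vegas algorithm. The answer is always correct, and only the query time is random.

\subsection{Our Contribution}
\subsubsection{Finite Addition Theorem I -- Sumsets}
\begin{theorem}\label{thm:ka}
Suppose that $A\subseteq\Z[0,m]$ has $n$ elements, that $0\in A$ and $\gcd(A)=1$, and that $k$ is a positive integer with $n\geq (m+1)/k$. Then $O(n\log m)$ time suffices to compute a progression
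\[
\{s\}+\{0,1,\ldots,m\}\subseteq 30kA
\]
and a witness for it with expected query time $O(\min\{\frac mn,\,n,\,\log m\}\log n+\log m)$.
\end{theorem}

Theorem~1.2 of~\cite{CMZ25} has the same hypotheses and construction time, with $332kA$ in place of $30kA$ and with query time $O(\min\{\frac mn,n\}\log n+\log m)$. It follows from Theorem~\ref{thm:ka} by padding solutions with zeros. Our query time is always $O(\log m\log n)$. This is possible because the solutions we return have only $O(\log m)$ distinct summands.

\subsubsection{Finite Addition Theorem II -- Subset Sums}
\begin{theorem}\label{thm:ss}
Suppose that $A\subseteq\Z[1,m]$ has $n$ elements and that $\ell$ is an integer with
\[
m\leq \ell\leq \frac{n^2}{10^5\log 2n}.
\]
Then $O(n\log n)$ time suffices to compute a set $A'\subseteq A$ of at most $1400\,\frac{\ell\log n}{n}$ elements, a progression
\[
\{s\}+\{0,d,\ldots,\ell d\}\subseteq\mathcal S(A')
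\]
with $1\leq d\leq 4m/n$, and a witness for it with expected query time $O(\frac{\ell\log n}{n})$.
\end{theorem}

This contains Theorem~1.4 of~\cite{CMZ25}, where the constants $10^5$, $1400$ and $4$ are $5\times10^8$, $3\times10^5$ and $7$.

\subsubsection{Application to Unbounded Subset Sum}
\begin{corollary}\label{cor:uss}
Let $a_1<\cdots<a_n$, with $n\geq2$, be positive integers whose greatest common divisor is $1$. For every integer $t\geq 7\lceil a_n/n\rceil a_{n-1}$, non-negative integers $x_i$ with $\sum_i a_ix_i=t$ can be found in $O(n\log a_n)$ expected time.
\end{corollary}

The corresponding threshold in~\cite[Theorem~1.5]{CMZ25} is $333\lceil a_n/(n-1)\rceil a_{n-1}$.

\subsection{Technique Overview}
\subsubsection{Overview of the Proofs of Chen, Mao and Zhang}
Their proof for sumsets has three stages. The first treats sets that contain $0$ and $1$ and have large Schnirelmann density. It splits the target at random into two parts and represents each part greedily. The second stage reduces to this case by passing to one residue class modulo the smallest gap $g$ of $A$, and then to a dense subinterval. The result is a progression with difference $g$ that may be too short. The third stage repeatedly replaces the difference by a proper divisor. Each replacement shortens the range that the progression spans, so it is combined with a second kind of augmentation step, a dichotomy for the gaps of $A$, and an amortized analysis. Their proof for subset sums runs a similar process in which each integer may be used only once.

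\subsubsection{Overview of Our Proof of Theorem~\ref{thm:ka}}
Correcting a residue modulo $g$ takes fewer than $g$ summands, which is affordable. The difficulty is that their sum can be of order $gm$, too large for a short progression to absorb. We therefore work modulo $M=\max(A)$, where size does not matter, and add copies of $M$ at the end.

In $\Z_M$, the gap $g$ generates a subgroup of index $\gcd(g,M)\leq g=O(k)$. Any coset can thus be reached with $O(k)$ summands, and it is enough to cover a single coset. We take the coset in which $A$ is densest and list its points in steps of $g$. In this coordinate, the closest pair of $A$ plays the role of $\{0,1\}$. Since the coordinate is cyclic, a good choice of origin turns density into Schnirelmann density, and the greedy algorithm applies.

\subsubsection{Overview of Our Proof of Theorem~\ref{thm:ss}}
We first apply Theorem~\ref{thm:ka} to the \emph{smallest} gaps of $A$. This gives a short progression with some difference $d$, and leaves about $n/4$ unused integers that are at least $d$ apart. To lengthen the progression we need differences whose total is a large multiple of $d$. Divisibility is obtained by discarding fewer than $d$ differences. This could cost a factor of $d$, but the spacing makes every difference $d$ times larger than it would otherwise need to be, and the two factors cancel.

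\subsection{Other Related Work}
Several of our ingredients are known. From~\cite{CMZ25} we take the greedy algorithm with a random split of the target, and the idea of using the smallest gap as a unit. We also take from there the passage from sumsets to subset sums through disjoint pairs with popular gaps, which in turn adapts~\cite{Sar94}. Lemma~\ref{lem:greedy} is Schnirelmann's counting argument~\cite{Sch33}, phrased as a bound on an average. The origin in Lemma~\ref{lem:cyclic} is chosen as in the cycle lemma of Dvoretzky and Motzkin~\cite{DM47}, and Lemma~\ref{lem:small} is the chain of greatest common divisors used by Brauer~\cite{Bra42}. Reduction modulo the largest element is standard in work on the Frobenius problem, from Erd\H os and Graham~\cite{EG72} to Chen, Hu, Mao and Zhang~\cite{CHMZ26}, where it is followed by Kneser's theorem. Removing zero-sum blocks is folklore and is used, for instance, in~\cite{BW21}. What we add are the two observations above, which let these tools finish the proofs.

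Galil and Margalit~\cite{GM91} constructed progressions in subset sums earlier, in time near-linear in $m$. Szemer\'edi and Vu~\cite{SV06} showed, non-constructively, that $n=\Omega(\sqrt m)$ is enough for subset sums. More recent work constructs progressions in sparse subset sums~\cite{CMZ26a} and solves Subset Sum in time almost linear in the number of integers plus the largest one~\cite{CMZ26b,JM26}.

\subsection{Paper Outline}
Section~\ref{sec:not} fixes conventions. Section~\ref{sec:density} shows how to cover a cyclic group by a dense set together with $\{0,1\}$. Sections~\ref{sec:ka} and~\ref{sec:ss} prove Theorems~\ref{thm:ka} and~\ref{thm:ss}. Section~\ref{sec:app} derives Corollary~\ref{cor:uss}, and Section~\ref{sec:con} concludes.

\section{Notations}\label{sec:not}
Logarithms are binary, and inside $O(\cdot)$ they are taken to be at least $1$. An arithmetic operation, or a uniform draw from an interval of integers, takes unit time. Greatest common divisors and modular inverses take logarithmic time by Euclid's algorithm.

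We write $\Z_q$ for the integers modulo $q$. We say that $hA$ \emph{covers} $\Z_q$ if it meets every residue class. A witness for this receives a residue and returns $h$ elements of $A$, listed with multiplicities, whose sum has that residue. When $0\in A$, a sum of fewer than $h$ elements counts as a sum of $h$ elements.

\section{Covering a Cyclic Group by Density}\label{sec:density}
\subsection{The Average Cost of Greedy Sums}
Fix integers $1=c_1<\cdots<c_p\leq q$, which we call \emph{coins}. The greedy algorithm pays an amount $z\geq0$ by repeatedly subtracting the largest coin that does not exceed what is left. Let $f(z)$ be the number of coins it uses, so that $f(0)=0$.

\begin{lemma}\label{lem:greedy}
Suppose that for every $x\in\Z[1,q]$ at least $x/\kappa$ coins lie in $\Z[1,x]$. Then $\sum_{z=1}^x f(z)\leq\kappa x$ for every $x\in\Z[0,q]$.
\end{lemma}
\begin{proof}
We use induction on $x$, the case $x=0$ being trivial. Let $c_1,\ldots,c_r$ be the coins in $\Z[1,x]$. They cut $\Z[1,x]$ into blocks $\Z[c_i,c_i+x_i]$, each containing exactly one coin, and $\sum_i x_i=x-r$. For $0\leq y\leq x_i$ we have $f(c_i+y)=1+f(y)$. Since $x_i<x$ and $r\geq x/\kappa$,
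\[
\sum_{z=1}^x f(z)=x+\sum_{i=1}^r\sum_{y=1}^{x_i}f(y)\leq x+\kappa(x-r)\leq\kappa x.\qedhere
\]
\end{proof}

\subsection{Covering the Group}
\begin{lemma}\label{lem:cyclic}
Let $\kappa$ be a positive integer, and let $B\subseteq\Z_q$ have $p\geq q/\kappa$ elements. Every $z\in\Z_q$ is a sum of exactly $3\kappa$ terms of the form $b+\eps$ with $b\in B$ and $\eps\in\{0,1\}$. After $O(p\log p)$ preprocessing time, such terms can be found for any $z$ in $O(\min\{\kappa,p,\log q\}\log p)$ expected time.
\end{lemma}
\begin{proof}
Represent $B$ by integers $0\leq b_0<\cdots<b_{p-1}<q$, and extend the sequence by $b_{i+p}=b_i+q$. Choose $j\in\Z[0,p-1]$ to maximize $b_j-\kappa j$. Increasing an index by $p$ changes this expression by $q-\kappa p\leq0$, so $j$ maximizes it over all non-negative indices. Hence the coins
\[
c_i=b_{j+i-1}-b_j+1\qquad(1\leq i\leq p)
\]
satisfy $1=c_1<\cdots<c_p\leq q$ and $c_i\leq\kappa(i-1)+1$. For $x\in\Z[1,q]$, the index $i=\lceil x/\kappa\rceil$ is at most $p$ and has $c_i\leq x$. So Lemma~\ref{lem:greedy} applies, and the average of $f$ over $\Z[1,q]$ is at most $\kappa$.

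Given $z$, draw $y$ uniformly from $\Z[1,q]$, and define $y'\in\Z[1,q]$ by
\[
y+y'\equiv z-3\kappa b_j\pmod q.
\]
Then $y'$ is uniform too, so $f(y)+f(y')$ has expectation at most $2\kappa$. By Markov's inequality it is at most $3\kappa$ with probability at least $1/3$. Repeat the draw until this happens. We have then written $y+y'$ as a sum of exactly $3\kappa$ terms, each a coin or zero. Adding $b_j$ to every term turns $c_i$ into $b_{j+i-1}+1$, turns zero into $b_j+0$, and makes the sum congruent to $z$.

To run the greedy algorithm, find the largest usable coin by binary search, and take as many copies as possible with one division. Each such step uses a new coin and at least halves the amount left. We abandon a draw once it has used more than $3\kappa$ coins. A draw therefore takes $O(\min\{\kappa,p,\log q\})$ steps of $O(\log p)$ time each, and the expected number of draws is at most three.
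\end{proof}

\section{Progressions in Sumsets}\label{sec:ka}
In this section $A$ is a set of $n$ non-negative integers with $0\in A$ and $\gcd(A)=1$. In particular $n\geq2$. We put
\[
M=\max(A)\qquad\text{and}\qquad\kappa=\left\lceil\frac{M}{n-1}\right\rceil.
\]

\subsection{Residues Modulo a Small Integer}
\begin{lemma}\label{lem:small}
For every positive integer $d$, the sumset $dA$ covers $\Z_d$. A witness with $O(\log d)$ query time can be built in $O(n\log d)$ time.
\end{lemma}
\begin{proof}
Start with $d_0=d$ and scan $A$, keeping an element as $e_i$ whenever $d_i=\gcd(d_{i-1},e_i)$ is smaller than $d_{i-1}$. The scan ends with $d_r=1$ for some $r\leq\log d$. Store the inverse of $e_i/d_i$ modulo $d_{i-1}/d_i$. Given a multiple $z$ of $d_i$, this inverse yields in constant time an integer $x_i$ with $0\leq x_i<d_{i-1}/d_i$ such that $z-x_ie_i$ is a multiple of $d_{i-1}$. Doing this for $i=r,\ldots,1$ in turn writes any integer as $\sum_i x_ie_i$ modulo $d$. Finally, $x_i\leq d_{i-1}/d_i-1\leq d_{i-1}-d_i$, so $\sum_i x_i<d$.
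\end{proof}

\subsection{Residues Modulo the Largest Element}
\begin{lemma}\label{lem:mod}
The sumset $7\kappa A$ covers $\Z_M$. In $O(n\log M)$ time we can build a witness with expected query time $O(\min\{\kappa,n,\log M\}\log n+\log M)$.
\end{lemma}
\begin{proof}
Sort $A$ and let $u<u+g$ be its two closest elements, so that $g\leq\kappa$. Put $d=\gcd(g,M)\leq\kappa$ and $q=M/d$. The map $x\mapsto xg$ is an isomorphism from $\Z_q$ onto the multiples of $d$ in $\Z_M$. Once the inverse of $g/d$ modulo $q$ is known, the map can be inverted in constant time.

The $n-1$ elements of $A\setminus\{M\}$ are distinct modulo $M$. At least $(n-1)/d\geq q/\kappa$ of them lie in one class $r$ modulo $d$, which we find by sorting their residues. Write each such element $a$ as $a\equiv r+bg\pmod M$ with $b\in\Z_q$. Let $B$ be the set of these $b$, each stored with its $a$. Then $q/\kappa\leq|B|\leq n$, and for $b\in B$ and $\eps\in\{0,1\}$,
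\begin{equation}\label{eq:two}
(r+u)+(b+\eps)g\equiv a+(u+\eps g)\pmod M.
\end{equation}
The right side is a sum of two elements of $A$. We carry out the preprocessing of Lemma~\ref{lem:small} for $d$ and of Lemma~\ref{lem:cyclic} for $B$. As $n\leq M+1$, all of this takes $O(n\log M)$ time.

Given $z\in\Z_M$, use Lemma~\ref{lem:small} to find a sum $\sigma$ of at most $\kappa$ elements of $A$ with $\sigma\equiv z-3\kappa(r+u)\pmod d$. Then compute the $x\in\Z_q$ for which
\[
z-\sigma\equiv 3\kappa(r+u)+xg\pmod M.
\]
Lemma~\ref{lem:cyclic} writes $x$ as a sum of $3\kappa$ terms $b+\eps$. Summing~\eqref{eq:two} over these terms writes $z-\sigma$, modulo $M$, as a sum of $6\kappa$ elements of $A$. The query time is that of the two lemmas together.
\end{proof}

\subsection{Putting the Pieces Together}
\begin{proof}[Proof of Theorem~\ref{thm:ka}]
We have $n/2\leq n-1\leq M\leq m$ and $m/n<k$. Hence $M/(n-1)$ and $m/M$ are both at most $2m/n<2k$. In particular, $\kappa\leq2k$ and $\kappa=O(m/n)$.

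Build the witness of Lemma~\ref{lem:mod} and put $s=7\kappa M$. Given $t\in\Z[s,s+m]$, find $\sigma\in7\kappa A$ with $\sigma\equiv t\pmod M$. Since $0\leq\sigma\leq s\leq t$, we reach $t$ by adding $(t-\sigma)/M\leq7\kappa+m/M$ copies of $M$. The number of summands is at most $14\kappa+m/M\leq30k$, and the time bounds follow from Lemma~\ref{lem:mod}.
\end{proof}

\section{Progressions in Subset Sums}\label{sec:ss}
Let $A$, $n$, $m$ and $\ell$ be as in Theorem~\ref{thm:ss}, and put $K=\lceil\ell/n\rceil$. Since $n\leq m\leq\ell$, the hypothesis gives
\begin{equation}\label{eq:K}
m\leq\ell\leq Kn,\qquad K\leq\frac{2\ell}{n},\qquad K\log2n\leq\frac{n}{50000},\qquad n\geq10^5.
\end{equation}
A \emph{pair} consists of two elements $a<a'$ of $A$, and its \emph{gap} is $a'-a$. For a set $T$ of disjoint pairs, let $\mathcal G(T)$ be the set of all total gaps of subsets of $T$. A witness for $P\subseteq\mathcal G(T)$ returns such a subset for any queried element of $P$. We shall build the progression in $\mathcal G(T)$ and transfer it to $\mathcal S(A)$ at the end.

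\subsection{A Short Progression from the Smallest Gaps}
\begin{lemma}\label{lem:start}
In $O(n\log n)$ time we can compute a positive integer $d\leq4m/n$ and
\begin{itemize}
\item a set $T_0$ of at most $3000K$ disjoint pairs, a progression $\{s_0\}+\{0,d,\ldots,50Kd\}\subseteq\mathcal G(T_0)$, and a witness with $O(K)$ expected query time;
\item a sorted set $R$ of $\lfloor n/4\rfloor$ elements of $A$, not used in $T_0$, any two of which differ by at least $d$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $N=\lfloor n/4\rfloor\geq n/5$. Sort $A$ as $a_1<a_2<\cdots$ and form the $2N$ pairs $(a_{2i-1},a_{2i})$ with $i\leq2N$. Their gaps add up to at most $m$. Call the $N$ pairs with the smallest gaps \emph{narrow} and the others \emph{wide}, and let $g$ be the largest narrow gap. At least $N+1$ pairs have gap $g$ or more, so $g\leq4m/n\leq4K$. Let $R$ consist of the smaller elements of the wide pairs. Any two of these differ by at least $g$.

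List the distinct narrow gaps in order of their multiplicities $\mu_1\geq\mu_2\geq\cdots$ among the narrow pairs. Since $\sum_j\mu_j=N$ and $\sum_{j\leq N}1/j\leq\log2n$, some $j$ satisfies
\[
j\mu_j\geq\frac{N}{\log2n}\geq3000K,
\]
where the last step uses~\eqref{eq:K}. Let $G$ consist of the first $j$ gaps in the list, and put $d=\gcd(G)$. Both $d$ and $j$ are at most $g$.

Apply Theorem~\ref{thm:ka} to the $j+1$ integers $\{0\}\cup\{x/d:x\in G\}$, with $50K$ in the role of $m$ and with $k=\lceil50K/j\rceil$. This is allowed because $k(j+1)\geq50K+1$. Multiplying by $d$ gives a progression
\[
\{s_0\}+\{0,d,\ldots,50Kd\}\subseteq30k(G\cup\{0\})
\]
and a witness with $O(\log^2K)$ expected query time. As $j\leq4K$, we have $30k\leq3000K/j\leq\mu_j$. So we may let $T_0$ contain $30k$ narrow pairs for each gap in $G$, at most $3000K$ pairs in all. A solution uses each gap at most $30k$ times, and thus becomes a subset of $T_0$ in $O(K)$ time.
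\end{proof}

\subsection{Lengthening the Progression Using Spaced Integers}
\begin{lemma}\label{lem:extend}
Let $d\leq4K$ and $L\in\Z[50K,Kn]$ be positive integers. Let $R\subseteq A$ be a sorted set of at least $n/5$ elements, any two of which differ by at least $d$. In $O(n)$ time we can find a set of at most $75K$ disjoint pairs from $R$ whose total gap is $yd$ for some $y\in\Z[L/2,L]$.
\end{lemma}
\begin{proof}
Put $w=\lfloor L/(50K)\rfloor$, so that $1\leq w\leq n/50$ and $L<100Kw$. Write $R$ as $r_1<r_2<\cdots$ and consider the $|R|-w$ pairs $(r_i,r_{i+w})$. Each has gap at least $wd$. Their gaps add up to at most $wm\leq Ln/50$, because every $r_{i+1}-r_i$ is counted at most $w$ times. So at most $4n/50$ of them have gap above $L/4$, and at least $n/5-n/50-4n/50=n/10$ do not. Among the latter, keep those whose $\lfloor i/w\rfloor$ has the more common parity. This leaves at least $n/20\geq75K$ disjoint pairs with gaps in $[wd,L/4]$.

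Take these pairs one at a time until their total gap first reaches $3Ld/4$. This needs at most $75K$ pairs, since $75Kwd>3Ld/4$. The total is then at most $3Ld/4+L/4\leq Ld$.

It remains to make the total divisible by $d$. Push the chosen pairs onto a stack one at a time, keeping a table of the residues modulo $d$ of the stack's prefix sums of gaps, including the empty prefix. Whenever a residue repeats, move the pairs above its earlier occurrence from the stack to the output, and erase their table entries. Each block moved has total gap divisible by $d$, and the whole pass takes $O(K+d)=O(n)$ time. At the end the prefix sums are distinct modulo $d$, so fewer than $d$ pairs remain on the stack. Their total gap is at most $Ld/4$. The total gap of the output is therefore a multiple of $d$ in $[Ld/2,Ld]$.
\end{proof}

\subsection{Putting the Pieces Together}
\begin{proof}[Proof of Theorem~\ref{thm:ss}]
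Obtain $d$, $T_0$, $s_0$ and $R$ from Lemma~\ref{lem:start}, and put $L_0=50K$. For $i=1,2,\ldots$, as long as $L_{i-1}<\ell$, apply Lemma~\ref{lem:extend} with $L=L_{i-1}$ to get a set $T_i$ of pairs with total gap $y_id$. Delete their elements from $R$ and put $L_i=L_{i-1}+y_i$.

Since $L_i\geq\frac32L_{i-1}$ and $\ell\leq Kn$, the number $h$ of rounds is at most $2\log n$. By~\eqref{eq:K}, at most $300K\log n\leq n/100$ elements are ever deleted. Thus $R$ keeps at least $n/5$ elements, and Lemma~\ref{lem:extend} applies in every round. The total time is $O(n\log n)$.

Let $T=T_0\cup\cdots\cup T_h$, and let $A'$ be the set of elements in these pairs. As $\log n\geq16$,
\[
|A'|\leq6000K+300K\log n\leq700K\log n\leq1400\,\frac{\ell\log n}{n}.
\]
Put $s=s_0+s_1$, where $s_1$ is the sum of the smaller elements of all pairs in $T$.

Consider a query $s+xd$ with $0\leq x\leq\ell\leq L_h$. For $i=h,\ldots,1$, if the current $x$ exceeds $L_{i-1}$, select all of $T_i$ and subtract $y_i$ from $x$. Because $y_i\leq L_{i-1}$, we have $x\in\Z[0,L_{i-1}]$ after step $i$. For the final value of $x$, the witness of Lemma~\ref{lem:start} selects a subset of $T_0$ with total gap $s_0+xd$. Return the larger element of every selected pair and the smaller element of every other pair in $T$. These are distinct elements of $A'$. Their sum is $s_1$ plus the total selected gap, which is the queried value. The expected time is $O(K\log n)=O(\frac{\ell\log n}{n})$.
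\end{proof}

\section{Application to Unbounded Subset Sum}\label{sec:app}
\begin{proof}[Proof of Corollary~\ref{cor:uss}]
Apply Lemma~\ref{lem:mod} to $\{0,a_1,\ldots,a_n\}$, for which $M=a_n$ and $\kappa=\lceil a_n/n\rceil$. In $O(n\log a_n)$ expected time it finds $7\kappa$ elements whose sum is congruent to $t$ modulo $a_n$. Discard those equal to $a_n$. The remaining sum $\sigma$ has the same residue and satisfies $\sigma\leq7\kappa a_{n-1}\leq t$. Now add $(t-\sigma)/a_n$ copies of $a_n$.
\end{proof}

\section{Conclusion}\label{sec:con}
Both constructive finite addition theorems of~\cite{CMZ25} can be proved without shrinking the common difference of a progression. Beyond sorting and Euclid's algorithm, the proofs need only an averaged form of Schnirelmann's argument and the pigeonhole principle. We have not optimized the constants, and the factor $30$ in Theorem~\ref{thm:ka} remains well above the factor of about $2$ in Lev's existence theorem~\cite{Lev97}. We have also not revisited the multiset extension that Chen, Mao and Zhang use for Dense Subset Sum.

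\end{document}
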